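\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of an edge-coloring theorem for hypergraphs]{A short proof of a general edge-coloring theorem for $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2026, Frederickson, Hao, and Kelly proved that a $k$-uniform hypergraph $\cH$ of large maximum degree $D$ satisfies
$$\chi'(\cH)\le (b+\eps)kD,$$
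where $b$ is defined by counting independent pairs and triples in neighborhoods of the line graph. We give a short, self-contained proof. An induction and a resampling rule produce a random matching that contains each edge with probability at least $1/(bkD+1)$, and the Lov\'asz Local Lemma turns such matchings into a coloring. The proof uses no list coloring and no estimates of correlations. We also give short derivations of their bounds $2.3581D$ and $2.6791D$ for $3$-uniform $2$-simple and $3$-simple hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this paper are finite and may have repeated edges. We call a hypergraph \textit{$k$-uniform} when its edges all have $k$ vertices, and \textit{$t$-simple} when no two of its edges share more than $t$ vertices. The \textit{chromatic index} $\chi'(\cH)$ is the least number of matchings that cover $E(\cH)$, or equivalently the chromatic number of the line graph $L(\cH)$. If $\cH$ is $k$-uniform with maximum degree at most $D$, then greedy coloring gives $\chi'(\cH)\le kD$. Alon and Kim \cite{AK97} predicted how far this can be improved.

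\begin{conjecture}[Alon and Kim \cite{AK97}]\label{conj:AK}
Fix $k\ge t\ge 1$ and $\eps>0$. If $D$ is sufficiently large, then every $k$-uniform $t$-simple hypergraph $\cH$ with $\Delta(\cH)\le D$ satisfies
$$\chi'(\cH)\le (t-1+1/t+\eps)D.$$
\end{conjecture}

The case $t=1$ is due to Pippenger and Spencer \cite{PS89}, and F\"uredi, Kahn, and Seymour \cite{FKS93} proved the fractional version of the case $t=k$. Frederickson, Hao, and Kelly \cite{FHK26} improved the greedy bound by means of a general edge-coloring theorem, stated below as Theorem~\ref{thm:main}. Their proof builds on the work of Hurley, de Joannis de Verclos, and Kang \cite{HVK22} on graphs with sparse neighborhoods.

A recent preprint of Qiao, Lu, and Song \cite{QLS26} proves Conjecture~\ref{conj:AK} by a long argument that combines convex optimization, Brouwer's fixed point theorem, and Kahn's theorem on hypergraphs of small codegree. This supersedes the numerical bounds of \cite{FHK26}. The general theorem is not a special case of the conjecture, since its bound reflects the local structure of the given hypergraph and not just $k$ and $t$.

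The purpose of this paper is to give a short proof of that theorem and of its applications.

\subsection{Explicit bounds on the chromatic index}

We begin with the applications.

\begin{theorem}[Frederickson, Hao, and Kelly \cite{FHK26}]\label{thm:32}
Fix $\iota>0$. If $D$ is sufficiently large, then every $3$-uniform $2$-simple hypergraph $\cH$ with $\Delta(\cH)\le D$ satisfies
$$\chi'(\cH)\le\left(1-\frac29+\frac{2}{3^5}+\iota\right)3D.$$
\end{theorem}

\begin{theorem}\label{thm:kk}
Fix $\iota>0$ and $k\in\mathbb Z^+$. If $D$ is sufficiently large, then every $k$-uniform hypergraph $\cH$ with $\Delta(\cH)\le D$ satisfies
$$\chi'(\cH)\le\left(1-\frac{k-1}{2k^2}+\frac{(k-1)(k-2)}{6k^4}+\iota\right)kD.$$
\end{theorem}

For $k=3$ and small $\iota$, these bounds are less than $2.3581D$ and $2.6791D$, respectively. Theorem~\ref{thm:kk} is proved in \cite{FHK26} for $k\le3$. For larger $k$, it is proved there with $6k^3\sqrt k$ in place of $6k^4$.

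\subsection{The general edge-coloring theorem}

For a vertex $v$ of a graph $G$, write $P_G(v)$ and $T_G(v)$ for the numbers of independent subsets of $N_G(v)$ of size two and three. Following \cite{FHK26}, for $M\ge\Delta(G)$ put
$$b_{G,M}(v):=\frac{\deg_G(v)}{M}-\frac{P_G(v)}{M^2}+\frac{T_G(v)}{M^3}.$$

\begin{theorem}[Frederickson, Hao, and Kelly \cite{FHK26}]\label{thm:main}
Given $\eps>0$ and $k\in\mathbb Z^+$, there is $D_0$ with the following property. Let $D\ge D_0$, let $b\in(0,1)$, and let $\cH$ be a $k$-uniform hypergraph with $\Delta(\cH)\le D$. Suppose that
$$b_{L(H),kd}(e)\le b$$
for every integer $d\ge\eps D/3$, every $H\subseteq\cH$ with $\Delta(H)\le d$, and every $e\in E(H)$. Then
$$\chi'(\cH)\le(b+\eps)kD.$$
\end{theorem}

The hypothesis in \cite{FHK26} does not restrict $d$ to the integers, but integer values are all that we need.

\subsection{Outline of the paper}

Section~\ref{sec:tools} collects two tools for estimating $b$, and Section~\ref{sec:apps} uses them to deduce Theorems~\ref{thm:32} and~\ref{thm:kk} from Theorem~\ref{thm:main}. Section~\ref{sec:main} is the entire proof of Theorem~\ref{thm:main} and can be read on its own. The only result it quotes is the symmetric Lov\'asz Local Lemma.

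The proof in \cite{FHK26} is a list-coloring nibble. Each color is reused over many rounds, so degrees and list sizes are tracked together and the lists are replenished after each round. The chance that an edge loses a color is bounded using four claims from \cite{HVK22}. These include a reduction that modifies the graph, and estimates for the expected numbers of pairs and triples in a random independent set. Our proof replaces all of this by three steps.

\begin{enumerate}
\item We bound the probability that a set of vertices contains no local minimum of a random labeling (Lemma~\ref{lem:avoid}). Conditioning on the least label gives an induction on the set, with no error terms.
\item We repeat the labeling, and keep a vertex if it belongs to the first sample that meets its closed neighborhood (Lemma~\ref{lem:boost}). This builds a whole color class at once, so no color is used again and there are no lists.
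\item We delete such color classes in batches, tracking only the maximum degree (Lemma~\ref{lem:nibble}).
\end{enumerate}

Several ingredients are borrowed. Local minima of a random labeling come from the usual proof of the Caro--Wei bound \cite{AS16}, and they underlie the procedure of \cite{HVK22}. Lemma~\ref{lem:avoid} is a non-asymptotic counterpart of the sampling theorem in \cite[Section~4.1]{FHK26}, which extends \cite[Theorem~2.1]{HVK22}. Related alternating sums over independent sets count the orderings with a single local minimum \cite{FHPTZ22,AEL26}. The rule in the second step is modeled on the correlated sampling of Broder, Kleinberg and Tardos, and Holenstein (see \cite{BGHKRS20}). The third step is a standard one that goes back to \cite{PS89}, and independent local samples are also combined with the Local Lemma in \cite{FHK26,QLS26}. Our contribution is the induction in the first step and the use of the second step to remove list coloring.

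\section{Normalizing a neighborhood and counting triangles}\label{sec:tools}

To estimate $b$, it is convenient to replace the neighborhood of an edge by a more regular object. Throughout this section, $k\ge2$ and $D\ge1$ are integers and $M:=kD$.

\begin{definition}
A \textit{$(k,D)$-system} is a multiset $\cA$ of $(k-1)$-sets, split into parts $\cA_1,\dots,\cA_k$ of $D$ members each, such that no point lies in more than $D$ members. Its \textit{disjointness graph} joins two members if they are disjoint and lie in different parts. Let $P(\cA)$ and $T(\cA)$ count the edges and triangles of this graph, and put
$$b(\cA):=1-\frac{P(\cA)}{M^2}+\frac{T(\cA)}{M^3}.$$
\end{definition}

The next lemma is a direct form of the padding and splitting argument in \cite[Section~3.2]{FHK26}.

\begin{lemma}\label{lem:system}
If $\cH$ is $k$-uniform with $\Delta(\cH)\le D$ and $e\in E(\cH)$, then $b_{L(\cH),M}(e)\le b(\cA)$ for some $(k,D)$-system $\cA$. If $\cH$ has no repeated edge, then we may also require that no part of $\cA$ has a repeated member.
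\end{lemma}

\begin{proof}
Write $e=\{v_1,\dots,v_k\}$, and let $\deg(e)$, $P(e)$, and $T(e)$ refer to $L(\cH)$. For each neighbor $f$ of $e$, choose $i(f)$ with $v_{i(f)}\in f$. Pad $f\setminus e$ to size $k-1$ with new points, and put it in $\cA_{i(f)}$. Then bring each part up to $D$ members with \textit{fillers}, which consist entirely of new points. Each new point is used only once. This gives a $(k,D)$-system with $r:=M-\deg(e)$ fillers, and equal members of one part can arise only from repeated edges.

Disjoint neighbors of $e$ give adjacent members, so $T(\cA)\ge T(e)$. Consider an edge of the disjointness graph that does not arise in this way. At most $r(k-1)D$ such edges involve a filler. Each of the others comes from neighbors $f,g$ of $e$ that share some $v_j$, and since $i(f)\ne i(g)$ we may assume that $j\ne i(f)$. There are at most $kD-\deg(e)=r$ pairs $(f,j)$ with $v_j\in f$ and $j\ne i(f)$, and each allows at most $D$ choices of $g$. Hence $P(\cA)\le P(e)+rM$, and
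\[
b(\cA)\ge 1-\frac rM-\frac{P(e)}{M^2}+\frac{T(e)}{M^3}=b_{L(\cH),M}(e).\qedhere
\]
\end{proof}

We also use the following observation from \cite[Section~2]{FHK26}.

\begin{fact}\label{fact:triangles}
In a $k$-partite graph, a vertex of degree $d$ lies in at most $\binom{k-1}{2}\big(\frac{d}{k-1}\big)^2$ triangles.
\end{fact}

\begin{proof}
If the vertex has $d_1,\dots,d_{k-1}$ neighbors in the other parts, then it lies in at most $\sum_{i<j}d_id_j=\frac12(d^2-\sum_i d_i^2)$ triangles. Now use $\sum_i d_i^2\ge d^2/(k-1)$.
\end{proof}

\section{Bounds for $3$-uniform and $k$-uniform hypergraphs}\label{sec:apps}

\subsection{Estimates for the parameter $b$}

Theorems~\ref{thm:32} and~\ref{thm:kk} rest on the following two estimates.

\begin{lemma}\label{lem:b32}
If $\cA$ is a $(3,D)$-system in which no part has a repeated member, then
$$b(\cA)\le1-\frac29+\frac2{3^5}+O(D^{-1/3}).$$
\end{lemma}

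\begin{lemma}\label{lem:bkk}
Every $(k,D)$-system $\cA$ satisfies
$$b(\cA)\le1-\frac{k-1}{2k^2}+\frac{(k-1)(k-2)}{6k^4}.$$
\end{lemma}

The examples in \cite[Section~3.1]{FHK26} show that the first estimate is asymptotically sharp, and that so is the second whenever an affine plane of order $k$ exists.

In both proofs, $x$ ranges over the points covered by $\cA$. We write $n_{i,x}$ for the number of members of $\cA_i$ containing $x$, and $n_x:=\sum_i n_{i,x}$. Thus $1\le n_x\le D$ and $\sum_x n_x=(k-1)kD$.

\subsection{Proof of Lemma~\ref{lem:b32}}

As in \cite[Section~3.3]{FHK26}, we separate the points at the threshold $D^{2/3}$. Call $x$ \textit{heavy} if $n_x\ge D^{2/3}$. There are at most $6D^{1/3}$ heavy points, so at most $18D^{2/3}$ members of each part consist of two heavy points.

Choose $A_i\in\cA_i$ uniformly and independently for $i=1,2,3$. Write $A_i=\{X_i,X_i'\}$ with $n_{X_i}\ge n_{X_i'}$, breaking ties by a fixed rule. The point $X_i'$ is heavy with probability at most $18D^{-1/3}$. If it is not heavy, then it lies in one of the other two chosen sets with probability at most $D^{-1/3}$. So, outside an event of probability $O(D^{-1/3})$, the sets $A_i$ and $A_j$ meet exactly when $X_i=X_j$.

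Let $\sigma_x:=\sum_i\p[X_i=x]$, so that $\sigma_x\le n_x/D\le1$ and $\sum_x\sigma_x=3$. By independence and the AM--GM inequality,
$$\alpha:=\sum_{i<j}\p[X_i=X_j]\le\sum_x\frac{\sigma_x^2}{3}\le1
\quad\text{and}\quad
\beta:=\p[X_1=X_2=X_3]\le\sum_x\frac{\sigma_x^3}{27}\le\frac19.$$
The points $X_1,X_2,X_3$ are distinct with probability $1-\alpha+2\beta$. Up to errors of $O(D^{-1/3})$, we therefore have $P(\cA)/D^2=3-\alpha$ and $T(\cA)/D^3=1-\alpha+2\beta$, and $b(\cA)$ equals
$$1-\frac{3-\alpha}{9}+\frac{1-\alpha+2\beta}{27}=\frac{19+2\alpha+2\beta}{27}\le1-\frac29+\frac2{3^5}.$$
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:bkk}}

Let
$$\psi(y):=1-\frac{k-1}{2k}\,y+\frac{(k-1)(k-2)}{6k^2}\,y^2.$$
We must show that $b(\cA)\le\psi(1/k)$. On $[0,1]$, the function $\psi$ is decreasing and convex, and $y\psi(y)$ is concave.

Write the degree of $A\in\cA$ in the disjointness graph as $(k-1)Dy_A$, where $y_A\in[0,1]$. Then $P(\cA)=\frac12\sum_A(k-1)Dy_A$, and Fact~\ref{fact:triangles} gives $T(\cA)\le\frac13\sum_A\binom{k-1}{2}D^2y_A^2$. Hence $kD\cdot b(\cA)\le\sum_A\psi(y_A)$. For $A\in\cA_i$, a union bound and $n_x\le D$ give
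$$(k-1)Dy_A\ge(k-1)D-\sum_{x\in A}n_x\left(1-\frac{n_{i,x}}{n_x}\right)\ge D\sum_{x\in A}\frac{n_{i,x}}{n_x}.$$
In other words, $y_A$ is at least the average of $n_{i,x}/n_x$ over $x\in A$. Therefore
$$\sum_A\psi(y_A)\le\frac1{k-1}\sum_xn_x\sum_{i=1}^k\frac{n_{i,x}}{n_x}\,\psi\!\left(\frac{n_{i,x}}{n_x}\right)\le\frac1{k-1}\sum_xn_x\,\psi(1/k)=kD\,\psi(1/k).$$
The first inequality holds because $\psi$ is decreasing and convex, and the second because $y\psi(y)$ is concave. \qed

\subsection{Proofs of Theorems~\ref{thm:32} and~\ref{thm:kk}}

\begin{proof}[Proof of Theorem~\ref{thm:32}]
We may assume that $\iota<1/10$. Put $\eps:=\iota/2$ and $b:=1-2/9+2/3^5+\iota/2$. A $3$-uniform $2$-simple hypergraph has no repeated edge. So for large $D$, Lemmas~\ref{lem:system} and~\ref{lem:b32}, applied with each integer $d\ge\eps D/3$ in place of $D$, verify the hypothesis of Theorem~\ref{thm:main}. Its conclusion is the required bound.
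\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kk}]
For $k=1$, this is the greedy bound. For $k\ge2$, apply Theorem~\ref{thm:main} with $\eps:=\iota$ and $b:=\psi(1/k)$. The hypothesis holds by Lemmas~\ref{lem:system} and~\ref{lem:bkk}.
\end{proof}

\section{A coloring procedure that proves Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Sampling an independent set}

Let $G$ be a graph, and let $M>\Delta(G)$ be an integer. For each vertex $v$, extend the closed neighborhood $N[v]$ to a set $C(v)$ of size exactly $M$ by adding dummy elements private to $v$. For $S\subseteq V(G)$, write $C(S):=\bigcup_{v\in S}C(v)$. Give every vertex and every dummy an independent uniform label from $[0,1]$, and let
$$I:=\{v\in V(G): v\text{ has a smaller label than every other element of }C(v)\}.$$
Then $I$ is an independent set, and $\p[v\in I]=1/M$ for every $v$.

Let $\cQ(S)$ be the family of independent subsets of $S$ with at most three vertices, including the empty set, and put
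$$Z(S):=\sum_{Q\in\cQ(S)}(-1/M)^{|Q|}.$$

\begin{lemma}\label{lem:avoid}
If $S\subseteq V(G)$ and $|S|\le M$, then $\p[I\cap S=\emptyset]\ge Z(S)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S=\emptyset$, then both sides equal $1$. Otherwise, condition on which element $z$ of $C(S)$ has the least label. If $z\in S$, then $z\in I$. If $z\notin S$, then $I\cap S=I\cap S_z$, where
$$S_z:=\{v\in S:z\notin C(v)\}\subsetneq S.$$
The set $I\cap S_z$ is determined by the order of the labels on $C(S)\setminus\{z\}$, and this order is still uniform after the conditioning. By induction, and since $Q\subseteq S$ lies in $S_z$ exactly when $z\notin C(Q)$,
$$|C(S)|\cdot\p[I\cap S=\emptyset]\ge\sum_{z\in C(S)\setminus S}Z(S_z)=\sum_{Q\in\cQ(S)}(-1/M)^{|Q|}\big(|C(S)|-|S\cup C(Q)|\big).$$
It therefore suffices to show that
\begin{equation}\label{eq:goal}
\sum_{Q\in\cQ(S)}(-1/M)^{|Q|}\big(|S\setminus C(Q)|+|C(Q)|\big)\le0.
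\end{equation}

Let $i_j$ be the number of independent $j$-subsets of $S$. The vertices of $S\setminus C(Q)$ are those that extend $Q$ to a larger independent subset of $S$, so
\begin{equation}\label{eq:first}
\sum_{Q\in\cQ(S)}(-1/M)^{|Q|}\,|S\setminus C(Q)|=i_1-\frac{2i_2}{M}+\frac{3i_3}{M^2}-\frac{4i_4}{M^3}.
\end{equation}
Next, let $W$ be the sum of $|C(u)\cap C(v)|$ over all independent pairs $\{u,v\}\subseteq S$. By inclusion-exclusion, the sum of $|C(Q)|$ over the independent pairs $Q\subseteq S$ is $2Mi_2-W$. Over the independent triples it is at least $3Mi_3-MW$, because each pair lies in at most $|S|\le M$ triples. Hence
\begin{equation}\label{eq:second}
\sum_{Q\in\cQ(S)}(-1/M)^{|Q|}\,|C(Q)|\le-i_1+\frac{2Mi_2-W}{M^2}-\frac{3Mi_3-MW}{M^3}=-i_1+\frac{2i_2}{M}-\frac{3i_3}{M^2}.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} gives \eqref{eq:goal}.
\end{proof}

Now let $I_1,I_2,\dots$ be copies of $I$ generated from independent labelings, and let
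$$J:=\{v\in V(G):\text{for some $j$, we have $v\in I_j$ and none of $I_1,\dots,I_{j-1}$ meets $N[v]$}\}.$$
By the \textit{labels at $u$} we mean all the labels given to the vertex $u$ and to its dummies.

\begin{lemma}\label{lem:boost}
The set $J$ is independent, and every $v\in V(G)$ satisfies
$$\p[v\in J]\ge\frac1{M\,b_{G,M}(v)+1}.$$
Moreover, the event $v\in J$ is determined by the labels at vertices within distance $2$ of $v$.
\end{lemma}

\begin{proof}
Suppose that adjacent vertices $u$ and $v$ both lie in $J$, with indices $i\le j$, respectively. Then $I_i$ meets $N[v]$, so $i=j$, which is impossible because $I_j$ is independent. The last assertion holds because the event $u\in I_j$ is determined by the labels at $N[u]$.

Let $q:=\p[I\cap N[v]=\emptyset]$, and note that $q\le1-1/M$. No independent pair or triple in $N[v]$ contains $v$, so Lemma~\ref{lem:avoid} gives $q\ge Z(N[v])=1-1/M-b_{G,M}(v)$. Thus
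\[
\p[v\in J]=\sum_{j\ge1}\frac{q^{j-1}}{M}=\frac1{M(1-q)}\ge\frac1{M\,b_{G,M}(v)+1}.\qedhere
\]
\end{proof}

\subsection{One batch of matchings}

We use the Lov\'asz Local Lemma \cite{EL75} in the following form. Suppose that each of finitely many events is mutually independent of all but at most $n\ge1$ of the others, and has probability at most $1/(4n)$. Then with positive probability none of the events occurs.

\begin{lemma}\label{lem:nibble}
Fix $k\in\mathbb Z^+$ and $\lambda>1$, let $D$ be sufficiently large in terms of $k$ and $\lambda$, and put $s:=\lceil\sqrt D\rceil$. Let $b>0$, let $d$ be an integer with $s<d\le D$, and let $H$ be a $k$-uniform hypergraph with $\Delta(H)\le d$ and $b_{L(H),kd}(e)\le b$ for all $e\in E(H)$. If an integer $m$ satisfies
\begin{equation}\label{eq:m}
m\cdot\frac{d-s}{bkd+1}\ge\lambda s,
\end{equation}
then $H$ has $m$ matchings whose deletion leaves maximum degree at most $d-s$.
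\end{lemma}

\begin{proof}
Let $G:=L(H)$ and $M:=kd>\Delta(G)$, and put $p:=(d-s)/(bM+1)$. Take independent copies $J_1,\dots,J_m$ of the random set $J$. Each of them is a matching of $H$.

Fix $x\in V(H)$, and write its degree after deleting $J_1,\dots,J_j$ as $d-s+R_j$. Thus $s\ge R_0\ge R_1\ge\cdots$. Let $B_x$ be the event that $R_m>0$. Put $Y_j:=\lambda^{R_j}$ if $R_j>0$, and $Y_j:=0$ otherwise.

Condition on $J_1,\dots,J_{j-1}$. If $R_{j-1}\le0$, then $Y_j=Y_{j-1}=0$. Otherwise, more than $d-s$ edges remain at $x$. The matching $J_j$ contains at most one of them, so by Lemma~\ref{lem:boost} it contains one with probability at least $p$, and in that case $Y_j\le Y_{j-1}/\lambda$. It follows that $\E[Y_j]\le\exp(-p(1-1/\lambda))\,\E[Y_{j-1}]$. Since $mp\ge\lambda s$,
$$\p[B_x]\le\E[Y_m]\le\lambda^s\exp\big(-mp(1-1/\lambda)\big)\le\theta^s,\qquad\text{where }\theta:=\lambda\exp(1-\lambda)<1.$$

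By Lemma~\ref{lem:boost}, the event $B_x$ is determined by the labels at edges within distance $2$, in $G$, of an edge containing $x$. So it is mutually independent of the events $B_y$, except those for which $y$ lies in an edge within distance $4$ of an edge containing $x$. There are at most $d\cdot M^4\cdot k\le(kD)^5$ such vertices $y$. For large $D$ we have $4(kD)^5\theta^s\le1$, so with positive probability no $B_x$ occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $D$ be sufficiently large in terms of $\eps$ and $k$, and put
$$s:=\lceil\sqrt D\rceil,\qquad\lambda:=1+\eps/4,\qquad m:=\lceil(b+\eps/2)ks\rceil.$$
For every $d\ge\eps D/3$, we have $d>s$ and
$$\frac ms\cdot\frac{d-s}{bkd+1}\ge\frac{(b+\eps/2)(1-s/d)}{b+1/(kd)}\ge\lambda.$$
The last inequality holds uniformly in $b\in(0,1)$, because $b+\eps/2\ge\lambda b+\eps/4$ while $s/d$ and $1/d$ tend to $0$ as $D\to\infty$. So \eqref{eq:m} holds for all such $d$.

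Starting from $\cH$, apply Lemma~\ref{lem:nibble} with $d=\lfloor D\rfloor,\lfloor D\rfloor-s,\lfloor D\rfloor-2s,\dots$ for as long as $d\ge\eps D/3$, deleting the $m$ matchings each time. The hypothesis of the theorem supplies the bound on $b_{L(H),kd}$ at every step. There are at most $D/s$ steps. What remains has maximum degree less than $\eps D/3$, so greedy coloring covers it with at most $\eps kD/3$ matchings. Therefore
$$\chi'(\cH)\le\frac Ds\,m+\frac{\eps kD}{3}\le\left(b+\frac{5\eps}{6}\right)kD+\sqrt D\le(b+\eps)kD,$$
which completes the proof. \qed

\end{document}
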